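\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{main-theorem}[equation]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{subsec}[equation]{}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Ho}{\mathrm{H}^1}
\newcommand{\Zl}{\mathrm{Z}^1}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\pl}{\mathfrak{p}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\Km}{\mathcal{K}}
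\newcommand{\Dt}{\widetilde{D}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Wt}{\widetilde{W}_0}
\newcommand{\Wsc}{\widetilde{W}_0^{\mathrm{sc}}}
\newcommand{\Xt}{\widetilde{X}_0^\vee}
\newcommand{\Qt}{\widetilde{Q}_0^\vee}
\newcommand{\htau}{\hat\tau}
\newcommand{\hth}{\hat\theta}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\pr}{pr}

\title[Real Galois cohomology and centralizers]
{Kac labelings and real Galois cohomology\\ via Weyl chambers of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borovoi and Timashev that describes
$\Ho(\R,\GG)$ by Kac labelings for every connected semisimple real group $\GG$.
The proof rests on the polar decomposition and on the fact that
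an adjoint orbit of a compact connected group meets a closed Weyl chamber.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\begin{subsec}
Let $\GG=(G,\sigma)$ be a connected semisimple $\R$-group, given by a complex group $G$
and an anti-holomorphic involution $\sigma$.
Its Galois cohomology $\Ho(\R,\GG)$ is the quotient of
$\Zl(\R,\GG)=\{z\in G\mid z\,\sigma(z)=1\}$ by the action $z\mapsto g\,z\,\sigma(g)^{-1}$ of $G$;
see Serre \cite[Section I.5]{Serre}.
Borovoi and Timashev \cite[Main Theorem 13.3]{BT} identified this set
with the set of orbits of a finite abelian group $F_0$
on certain Kac labelings of an affine Dynkin diagram,
and they attached an explicit cocycle to each of these labelings.
In this article we reprove their result in full, with the same action and the same cocycles;
see Main Theorem \ref{t:main}.
\end{subsec}

\begin{subsec}
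The proof in \cite{BT}, on which the extension \cite{BT2} to reductive groups also depends,
starts from Borovoi's reduction to a fundamental torus \cite{Borovoi}.
It then studies a twisted normalizer and the restricted root system.
Finally, treating three cases in turn, it takes a fundamental domain of the affine Weyl group
from Bourbaki \cite{Bourbaki} and from Gorbatsevich, Onishchik, and Vinberg \cite[Section 3.3]{GOV}.

Another proof can be assembled from the literature.
Adams and Ta\"ibi \cite{AT}, extending an argument of Borel and Serre \cite[Th\'eor\`eme 6.8]{BS},
identify $\Ho(\R,\GG)$ with a set of twisted conjugacy classes in a compact group,
and also with a set of strong real forms; for the Kac classification of the latter see Adams \cite{Adams}.
The work then lies in the \emph{alcove theorem}, which parametrizes twisted conjugacy classes by a polytope.
This theorem goes back to Cartan \cite{Cartan}, Gantmacher \cite{Gant}, and de Siebenthal \cite{dS}.
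Its usual proof conjugates elements into a torus, describes the residual conjugacy by a group of affine maps,
shows by means of the restricted root system that in the simply connected case this group is generated by reflections,
and applies the theory of affine reflection groups.
See Onishchik and Vinberg \cite[Section 4.4]{OV} and Reeder \cite{Reeder},
who recover in this way the classification of Kac \cite{Kac}.
\end{subsec}

\begin{subsec}
We pass to the compact group as in \cite{BS} and \cite{AT}.
Our simplification is in the alcove theorem, which we deduce from one local fact (Lemma \ref{l:key}):
\emph{near each of its points, the alcove contains a Weyl chamber of the corresponding centralizer.}
By this fact, the conjugacy classes coming from the alcove fill an open set.
That set is also compact, so every class occurs.
By the same fact, two conjugate points of the alcove can be pushed together into the interior,
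where any conjugating element normalizes the torus.

Thus we do not use Borovoi's theorem or a maximal torus theorem for disconnected groups.
We do not need to know that the restricted roots form a root system, or to find its coroots and Weyl group.
No theorem on affine reflection groups and no classification is used.
Apart from elementary structure theory of semisimple groups,
the proof of Main Theorem \ref{t:main} quotes only the two textbook facts in Subsection \ref{ss:facts}.

The ingredients are classical.
The relation between faces of the alcove and centralizers is well known,
and so is the transversality computation in the proof of Theorem \ref{t:alcove}(i).
Both appear in Meinrenken \cite[Section 2.3]{Mein}, where slices are constructed from the alcove theorem;
we argue in the opposite direction.
We also borrow from \cite[Section 6]{BT} and \cite{AT} the device of replacing cocycles
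by square roots of a central element.
\end{subsec}

\begin{subsec}
Section \ref{s:diagram} defines the diagram and the alcove.
The local lemma is proved in Section \ref{s:centralizers}, and the alcove theorem in Section \ref{s:classes}.
In Section \ref{s:F0} we construct the action of $F_0$.
Sections \ref{s:polar} and \ref{s:main} translate the result into Galois cohomology,
and Section \ref{s:example} gives an example.
Lemma \ref{l:lowest} and Section \ref{s:F0} establish known facts that are needed
even to state the main theorem; we prove them to keep the article self-contained.
\end{subsec}

\begin{subsec}\label{ss:notation}
{\bf Notation and conventions}
\begin{itemize}
\item $G$ is a connected semisimple complex group, $\gl=\Lie G$, and $\ii^2=-1$.
\item $\sigma_c$ is a compact real structure on $G$, and $K=G^{\sigma_c}$, a compact connected group.
\item $\pl=\ii\Lie K$, a Euclidean space under the Killing form.
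For $\xi\in\pl$ we put $\E(\xi)=\exp(2\pi\ii\xi)\in K$.
\item $T$ is a $\sigma_c$-stable maximal torus, $\tl=\Lie T$, and $\al=\tl\cap\pl$.
\item $S$ is a basis of the root system of $(G,T)$, and $Q\subseteq X\subset\al^*$, $Q^\vee\subseteq X^\vee\subset\al$
are the lattices of roots, characters, coroots, and cocharacters.
The map $\E\colon\al\to T\cap K$ is a surjective homomorphism with kernel $X^\vee$.
\item $\tau$ is an automorphism of $G$ with $\tau^2=\mathrm{id}$, possibly trivial.
It commutes with $\sigma_c$, preserves $T$ and $S$, and permutes a family of nonzero root vectors
$(e_\alpha)_{\alpha\in S}$ (a pinning).
\item $V=\al^\tau$, and $T_0$ is the identity component of $T^\tau$.
The space used in \cite{BT} is $\ii V$.
\item $\bar\lambda$ is the restriction of $\lambda\in\al^*$ to $V$, and $X_0$, $Q_0$ are the images of $X$, $Q$ in $V^*$.
The lattice dual to $X_0$ is $X_0^\vee=X^\vee\cap V$, the cocharacter lattice of $T_0$.
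\item $\pr=\half(1+\tau)\colon\al\to V$ is the projection with kernel $(1-\tau)\al$. We put
\[\Xt=\pr(X^\vee),\qquad \Qt=\pr(Q^\vee),\qquad F_0=\Xt/\Qt.\]
\end{itemize}
\end{subsec}

\begin{subsec}\label{ss:facts}
We use the following two facts; see Knapp \cite[Theorem 6.31]{Knapp} for the first,
and Br\"ocker and tom Dieck \cite[Chapters IV and V]{BtD} for the second.
\begin{itemize}
\item[(A)] The map $\pl\times K\to G$, $(\xi,a)\mapsto\exp(\xi)\,a$, is bijective.
\item[(B)] Let $H$ be a compact connected Lie group with a maximal torus $A$.
The root system of $(H,A)$ is reduced.
Each adjoint orbit of $H$ meets a given closed Weyl chamber in $\Lie A$ in exactly one point.
The stabilizer in $H$ of an interior point of the chamber is $A$.
\end{itemize}
We apply (B) after multiplying the Lie algebras by $\ii$.
\end{subsec}

\section{The affine Dynkin diagram and the alcove}\label{s:diagram}

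\begin{subsec}
Since $\tau$ permutes the basis $S$ of $\al^*$, the set $\Sbar=\{\bar\alpha\mid\alpha\in S\}$ is a basis of $V^*$.
Write $\lambda\ge\mu$ if $\lambda-\mu$ is a nonnegative integer combination of $\Sbar$.
Positive roots restrict to elements $>0$.
In particular, the centralizer of $V$ in $\gl$ is $\tl$,
and $V$ spans a Cartan subalgebra of the reductive algebra $\gl^\tau$.

Let $\Phi_0$ and $\Phi_1$ be the sets of nonzero weights of $V$
in the eigenspaces $\gl^{\tau}$ and $\gl^{-\tau}$ of $\tau$, respectively.
Their union is the set of restrictions of roots.
Applying $\sigma_c$ shows that $\Phi_j=-\Phi_j$.
The nonzero vectors $e_\alpha+\tau e_\alpha$, $\alpha\in S$, show that $\Sbar\subseteq\Phi_0$.

Let $\gl^{(1)},\dots,\gl^{(r)}$ be the minimal nonzero $\tau$-stable ideals of $\gl$.
Accordingly, $V=\bigoplus V^{(k)}$ and $\Sbar=\bigsqcup\Sbar^{(k)}$.
Let $d_k\in\{1,2\}$ be the order of $\tau$ on $\gl^{(k)}$, and define a $\gl^\tau$-module
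\[M^{(k)}=\gl^{(k)}\ \text{ if }d_k=1,\qquad M^{(k)}=\gl^{(k)}\cap\gl^{-\tau}\ \text{ if }d_k=2.\]
Its set of weights is symmetric about $0$. It has nonzero weights:
if $d_k=2$, then $\tau$ moves a simple root $\alpha$ of $\gl^{(k)}$, and $0\ne e_\alpha-\tau e_\alpha\in M^{(k)}$.
\end{subsec}

\begin{lemma}\label{l:lowest}
The module $M^{(k)}$ has a weight $\beta_k$ that is $\le$ all its weights.
Every element of $\Sbar^{(k)}$ occurs in $-\beta_k$ with a positive integer coefficient.
\end{lemma}

\begin{proof}
We repeat the usual argument for the highest root; see Bourbaki \cite[Section VI.1.8]{Bourbaki}.
For roots $\alpha,\gamma$ we have $2(\bar\alpha,\bar\gamma)=(\alpha,\gamma)+(\alpha,\tau\gamma)$.
Hence distinct elements of $\Sbar^{(k)}$ have nonpositive inner product,
and $\Sbar^{(k)}$ does not split into two orthogonal parts.
A maximal weight $\lambda$ of $M^{(k)}$ satisfies $\lambda>0$.
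It also satisfies $(\lambda,\beta)\ge0$ for $\beta\in\Sbar^{(k)}$, since these $\beta$ are roots of $\gl^\tau$.
So the elements of $\Sbar^{(k)}$ that do not occur in $\lambda$ are orthogonal to those that do,
and therefore all of them occur.
It follows that any two maximal weights $\bar\alpha,\bar\gamma$ have positive inner product.
Replacing $\gamma$ by $\tau\gamma$ if necessary, we get $(\alpha,\gamma)>0$, so $\alpha-\gamma$ is a root or zero.
Then $\bar\alpha$ and $\bar\gamma$ are comparable, hence equal.
Thus $\lambda$ is unique, and we take $\beta_k=-\lambda$.
\end{proof}

\begin{subsec}
Put $\St^{(k)}=\Sbar^{(k)}\cup\{\beta_k\}$ and $\St=\bigsqcup\St^{(k)}$.
The \emph{affine Dynkin diagram} $\Dt$ has vertex set $\St$, and its edges record the Cartan numbers.
Define positive integers $m_\beta$ by $m_{\beta_k}=d_k$ and $\sum_{\beta\in\St^{(k)}}m_\beta\,\beta=0$.
The \emph{barycentric coordinates} of $x\in V$ are
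\[x_\beta=\beta(x)\quad(\beta\in\Sbar),\qquad x_{\beta_k}=\beta_k(x)+1/d_k.\]
They identify $V$ with the space of real families $(x_\beta)$ satisfying
$\sum_{\beta\in\St^{(k)}}m_\beta x_\beta=1$ for each $k$.
Hence the \emph{alcove}
\[\Delta=\{x\in V\mid x_\beta\ge0\text{ for all }\beta\in\St\}\]
is a product of simplices containing $0$, and its facets are given by the equations $x_\beta=0$.
We fix a point $c$ of its interior $\Delta^\circ$.
As elements of $\al$, all points of $\Delta$ are dominant with respect to $S$, and $c$ is strictly dominant.
\end{subsec}

\begin{definition}
The set $\Km(\Dt)$ of \emph{Kac labelings} consists of all $p\in(\Z_{\ge0})^{\St}$ such that
$\sum_{\beta\in\St^{(k)}}m_\beta p_\beta=2$ for each $k$.
For $p\in\Km(\Dt)$, let $x(p)\in\Delta$ be the point with barycentric coordinates $p_\beta/2$.
\end{definition}

\begin{lemma}\label{l:bounds}
If $x\in\Delta^\circ$, then $0<|\beta(x)|<1$ for $\beta\in\Phi_0$, and $|\beta(x)|<\half$ for $\beta\in\Phi_1$.
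\end{lemma}

\begin{proof}
No root vanishes at $x$, since $x$ is strictly dominant.
A weight $\beta$ of $M=M^{(k)}$ satisfies $\pm\beta(x)\ge\beta_k(x)>-1/d_k$.
This leaves only the weights of $\gl^{(k)}\cap\gl^\tau$ for $d_k=2$.
In that case $M+[M,M]$ is a nonzero $\tau$-stable ideal, so $\gl^{(k)}\cap\gl^\tau=[M,M]$.
Each remaining weight is therefore a sum of two weights of $M$, and the bound follows.
\end{proof}

\section{Weyl chambers of centralizers}\label{s:centralizers}

\begin{subsec}
Form the group $K\rtimes\{1,\htau\}$, where $\htau$ has order $2$ and acts on $K$ by $\tau$.
It acts on $\gl$ by $\Ad$, and this action is orthogonal on $\pl$. For $x\in V$ put
\[\Eh(x)=\E(x)\,\htau\in K\htau.\]
Let $K_x$ be the identity component of the centralizer of $\Eh(x)$ in $K$,
and let $\pl_x=\ii\Lie K_x$ be the space of fixed vectors of $\Ad\Eh(x)$ in $\pl$.

On the $\beta$-weight space of $\gl^{\pm\tau}$, the operator $\Ad\Eh(x)$ is the scalar $\pm e^{2\pi\ii\beta(x)}$.
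Hence $\E(V)$ is a maximal torus of $K_x$, and the root system of $K_x$ is
\[R_x=\{\beta\in\Phi_0\mid\beta(x)\in\Z\}\,\cup\,\{\beta\in\Phi_1\mid\beta(x)\in\half+\Z\}.\]
Comparing with the definition of the barycentric coordinates, we see that for $\beta\in\St$
\begin{equation}\label{e:wall}
x_\beta=0\quad\Longrightarrow\quad\beta\in R_x.
\end{equation}
We call $x$ \emph{regular} if $R_x$ is empty, that is, if $\pl_x=V$.
Interior points of $\Delta$ are regular by Lemma \ref{l:bounds}, and boundary points are not, by \eqref{e:wall}.
Thus $\Delta^\circ$ is a connected component of the set of regular points.
\end{subsec}

\begin{lemma}\label{l:key}
Let $x\in\Delta$. For every sufficiently small $\xi\in\pl_x$ there exists $h\in K_x$ such that
$x+\Ad(h)\xi\in\Delta$.
\end{lemma}

\begin{proof}
Let $C\subseteq V$ be a closed Weyl chamber of $K_x$ containing $c-x$.
By (B), we can choose $h\in K_x$ with $\eta=\Ad(h)\xi\in C$.
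If $x_\beta=0$, then $\beta$ is a root of $K_x$ by \eqref{e:wall}, and $\beta(c-x)=c_\beta>0$.
Hence $\beta$ is nonnegative on $C$, and $(x+\eta)_\beta=\beta(\eta)\ge0$.
If $x_\beta>0$, then $(x+\eta)_\beta>0$ because $|\eta|=|\xi|$ is small.
\end{proof}

\section{Conjugacy classes}\label{s:classes}

Let $N=\{g\in K\mid\Ad(g)V=V\}$, and let $W_0$ be the image of $N$ in $\mathrm{GL}(V)$.
The group $N$ normalizes $T$, because $\tl$ is the centralizer of $V$.

\begin{lemma}\label{l:N}
Every element of $N$ has the form $\E(u)\,n$ with $u\in\al$ and $n\in N\cap K^\tau$.
\end{lemma}

\begin{proof}
Let $g\in N$. Apply Lemma \ref{l:key} at $x=0$ to a small positive multiple of $\Ad(g)c\in V$.
We obtain $h\in K^\tau$ such that $\Ad(hg)c$ is a dominant element of $\al$.
By (B) for $K$, we have $\Ad(hg)c=c$ and $hg\in T\cap K$.
So $n=h^{-1}$ lies in $N$, and $g\in n\,(T\cap K)=\E(\al)\,n$.
\end{proof}

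\begin{subsec}\label{ss:Wt}
By Lemma \ref{l:N}, each $w\in W_0$ is the restriction of an element of the Weyl group of $(G,T)$
that commutes with $\pr$.
The Weyl group preserves $X^\vee$ and $Q^\vee$ and acts trivially on $X^\vee/Q^\vee$.
Hence $W_0$ preserves $\Xt$ and $\Qt$ and acts trivially on $F_0$.
Let $\Wt=\Xt\rtimes W_0$ be the group of affine maps
\[\omega\colon V\to V,\quad v\mapsto wv+\mu\qquad(w\in W_0,\ \mu\in\Xt),\]
and let $\Omega$ be the stabilizer of $\Delta$ in $\Wt$.
\end{subsec}

\begin{lemma}\label{l:affine}\
\begin{enumerate}
\item For every $\omega\in\Wt$, with linear part $w$, there is $g\in N$ such that $\Ad(g)|_V=w$ and
$g\,\Eh(v)\,g^{-1}=\Eh(\omega v)$ for all $v\in V$. In particular, $R_{\omega v}=wR_v$.
\item If $g\,\Eh(x)\,g^{-1}=\Eh(y)$ with $g\in K$, $x,y\in V$, and $x$ regular,
then the map $v\mapsto y+\Ad(g)(v-x)$ belongs to $\Wt$.
\item If $\omega\in\Wt$ sends some point of $\Delta^\circ$ into $\Delta$, then $\omega\in\Omega$.
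\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\E(u)\,n$ with $u\in\al$ and $n\in N\cap K^\tau$, and put $w=\Ad(g)|_V=\Ad(n)|_V$. Then
\[g\,\Eh(v)\,g^{-1}=\E(wv+u-\tau u)\,\htau\qquad\text{for }v\in V.\]
For $\mu\in V$, the right-hand side equals $\Eh(wv+\mu)$ if and only if $\mu-(1-\tau)u\in X^\vee$.
A vector $u$ with this property exists if and only if $\mu\in\pr(X^\vee)=\Xt$.
This proves (i).

In (ii) we have $\Ad(g)V=\Ad(g)\pl_x=\pl_y\supseteq V$, so $g\in N$.
By Lemma \ref{l:N} the computation above applies to $g$. Taking $v=x$, we get $y-wx\in\Xt$, as required.

By (i), the group $\Wt$ permutes the connected components of the set of regular points.
The regular points of $\Delta$ form the component $\Delta^\circ$, and (iii) follows.
\end{proof}

\begin{theorem}[the alcove theorem]\label{t:alcove}\
\begin{enumerate}
\item Every element of $K\htau$ is $K$-conjugate to $\Eh(x)$ for some $x\in\Delta$.
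\item For $x,y\in\Delta$, the elements $\Eh(x)$ and $\Eh(y)$ are $K$-conjugate if and only if $y\in\Omega x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The set $Y$ of $K$-conjugates of elements of $\Eh(\Delta)$ is compact and nonempty, and $K\htau$ is connected.
So it suffices to show that $Y$ is open, that is, contains a neighborhood of $b=\Eh(x)$ for each $x\in\Delta$.
The map
\[\pl\times\pl_x\to K,\qquad(\eta,\xi)\mapsto\E(\eta)\,\E(\xi)\,b\,\E(\eta)^{-1}\,b^{-1},\]
has differential $(\eta,\xi)\mapsto2\pi\ii\bigl((1-\Ad b)\eta+\xi\bigr)$ at the origin.
Since $\Ad b$ is orthogonal, the image of $1-\Ad b$ in $\pl$ is the orthogonal complement of its kernel $\pl_x$.
The differential is therefore surjective.
Hence every element of $K\htau$ close to $b$ is $K$-conjugate to $\E(\xi)\,b$ with $\xi\in\pl_x$ small.
For $h\in K_x$ as in Lemma \ref{l:key}, we have
\[h\,\E(\xi)\,b\,h^{-1}=\Eh\bigl(x+\Ad(h)\xi\bigr)\in\Eh(\Delta).\]

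(ii) The condition is sufficient by Lemma \ref{l:affine}(i).
Conversely, suppose that $g\,\Eh(x)\,g^{-1}=\Eh(y)$.
Put $\xi=s(c-x)$ with $s>0$ small.
Then $x+\xi\in\Delta^\circ$ and $\Ad(g)\xi\in\pl_y$.
By Lemma \ref{l:key}, after multiplying $g$ on the left by an element of $K_y$,
we may assume that $y+\Ad(g)\xi\in\Delta$. Now
\[g\,\Eh(x+\xi)\,g^{-1}=\Eh\bigl(y+\Ad(g)\xi\bigr),\]
and $x+\xi$ is regular.
By Lemma \ref{l:affine}(ii), the map $\omega\colon v\mapsto y+\Ad(g)(v-x)$ belongs to $\Wt$.
It sends $x+\xi$ into $\Delta$, so $\omega\in\Omega$ by Lemma \ref{l:affine}(iii). Finally, $\omega x=y$.
\end{proof}

\section{The action of $F_0$ on the diagram}\label{s:F0}

By Subsection \ref{ss:Wt}, the map $\kappa\colon\Wt\to F_0$, $\omega\mapsto\omega(0)+\Qt$,
is a homomorphism with kernel $\Wsc=\Qt\rtimes W_0$.
We show that it identifies $\Omega$ with $F_0$.
The next lemma adapts the familiar proof that the coroot lattice contains no nonzero minuscule coweight.

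\begin{lemma}\label{l:minuscule}
$\Delta\cap\Qt=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $0\ne\mu\in\Delta\cap\Qt$.
By Lemma \ref{l:bounds} and continuity, the elements of $\Phi_0$ take values $\le1$ at $\mu$,
and those of $\Phi_1$ take values $\le\half$.
Write $\mu=\pr(\alpha^\vee+\gamma_1^\vee+\dots+\gamma_l^\vee)$, $l\ge0$, with as few coroots as possible.
Two coroots at an obtuse angle add up to a coroot or to zero,
and replacing $\gamma_j$ by $\tau\gamma_j$ does not change $\mu$.
By minimality, $\alpha(\gamma_j^\vee)\ge0$ and $\alpha(\tau\gamma_j^\vee)\ge0$ for all $j$. Hence
\[\alpha(\mu)\ge1+\half\,\alpha(\tau\alpha^\vee).\]
Since $\alpha(\mu)\le1$, we have $\tau\alpha\ne\alpha$.
For a nonzero $e\in\gl_\alpha$, the vector $e-\tau e$ then shows that $\bar\alpha\in\Phi_1$, so $\alpha(\mu)\le\half$.
The roots $\alpha$ and $\tau\alpha$ have the same length and the same sign, so $\alpha(\tau\alpha^\vee)\ge-1$.
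We conclude that $\alpha(\tau\alpha^\vee)=-1$ and $\alpha(\mu)=\half$.
But now $\alpha+\tau\alpha$ is a root, and $[e,\tau e]$ is a nonzero vector in $\gl^{-\tau}$.
Its weight $2\bar\alpha\in\Phi_1$ takes the value $1$ at $\mu$, a contradiction.
\end{proof}

\begin{proposition}\label{p:F0}\
\begin{enumerate}
\item The map $\kappa$ restricts to an isomorphism $\Omega\to F_0$.
\item The linear part $w$ of any $\omega\in\Omega$ permutes $\St$, inducing an automorphism of $\Dt$,
and $(\omega x)_{w\beta}=x_\beta$ for all $x\in V$ and $\beta\in\St$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\omega\in\Omega$ and $\kappa(\omega)=0$, then $\omega(0)=0$ by Lemma \ref{l:minuscule}.
So $\omega=\Ad(g)|_V$ for some $g\in N$, and $\Ad(g)c$ is dominant.
By (B) we have $g\in T$, whence $\omega=1$.

Now let $\mu\in\Xt$. The point $c+\mu$ is regular by Lemma \ref{l:affine}(i).
Lift $\tau$ and $\sigma_c$ to the universal cover of $G$.
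The cover has the same $V$, $\Delta$, $W_0$, and regular points as $G$, and its cocharacter lattice is $Q^\vee$.
Applying Theorem \ref{t:alcove}(i) and Lemma \ref{l:affine}(ii) to the cover,
we find $\omega'\in\Wsc$ with $\omega'(c+\mu)\in\Delta$.
The map $v\mapsto\omega'(v+\mu)$ lies in $\Omega$ by Lemma \ref{l:affine}(iii),
and $\kappa$ sends it to the class of $\mu$.

(ii) The map $\omega$ sends the facet $\{x_\beta=0\}$ of $\Delta$ onto some facet $\{x_{\beta'}=0\}$.
Hence $(\omega x)_{\beta'}=s\,x_\beta$ for all $x\in V$, with a constant $s>0$, and $\beta'=s\,w\beta$.
If $x_\beta=0$, then both $\beta'$ and $w\beta$ lie in $R_{\omega x}$, by \eqref{e:wall} and Lemma \ref{l:affine}(i).
This root system is reduced, so $s=1$.
Since $w$ is an isometry, it preserves the Cartan numbers.
\end{proof}

\begin{subsec}\label{ss:action}
Through the isomorphism $\Omega\simeq F_0$, the group $F_0$ acts on $\Delta$, on $\Dt$, and on $\Km(\Dt)$,
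and the map $p\mapsto x(p)$ is equivariant.
This is the action used in \cite[Section 12]{BT}.
Indeed, there $\Delta$ is identified with $V/\Wsc$, on which $F_0=\Wt/\Wsc$ acts naturally.
For $\omega\in\Omega$ and $x\in\Delta$, the class $\kappa(\omega)$ sends the orbit of $x$
to the orbit of $\omega x$, and $\omega x$ again lies in $\Delta$.
\end{subsec}

\section{Reduction to the compact form}\label{s:polar}

\begin{subsec}
Fix $q\in\Km(\Dt)$ and put
\[\hth=\Eh(x(q)),\qquad\theta=\inn\bigl(\E(x(q))\bigr)\circ\tau,\qquad\sigma=\theta\circ\sigma_c,\]
where $\inn$ denotes conjugation.
All roots take integer values at $2x(q)$, so $\hth^2=\E(2x(q))$ is central in $G$.
Hence $\theta$ is an involution, and it commutes with $\sigma_c$.
We obtain an $\R$-group $\GG_q=(G,\sigma)$.
It is the group $\GG(D,F,\tau,q)$ of \cite{BT}, where $D$ is the Dynkin diagram of $G$ and $F=X^\vee/Q^\vee$.
Since $\hth^2$ is central, the set
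\[\Sigma=\{b\in K\htau\mid b^2=\hth^2\}\]
is stable under conjugation by $K$.
\end{subsec}

\begin{proposition}[after {\cite[Th\'eor\`eme 6.8]{BS}} and {\cite[Section 4]{AT}}]\label{p:polar}
The map $b\mapsto b\,\hth^{-1}$ sends $\Sigma$ into $\Zl(\R,\GG_q)$ and induces a bijection
$\Sigma/K\to\Ho(\R,\GG_q)$.
\end{proposition}

\begin{proof}
On $K$ the involution $\sigma$ is conjugation by $\hth$.
So the map identifies $\Sigma$ with the set of cocycles $a\in K$,
and it turns conjugation by $h\in K$ into $a\mapsto h\,a\,\sigma(h)^{-1}$.
We now use (A), noting that $\sigma$ preserves $K$ and $\pl$.

Let $z=\exp(\xi)\,a$ be a cocycle, with $\xi\in\pl$ and $a\in K$. The equation $z\,\sigma(z)=1$ reads
\[\exp\bigl(\Ad(a)\sigma\xi\bigr)\cdot a\,\sigma(a)=\exp(-\xi).\]
Hence $a\,\sigma(a)=1$ and $\Ad(a)\sigma\xi=-\xi$.
It follows that $z=g\,a\,\sigma(g)^{-1}$ for $g=\exp(\xi/2)$. This proves surjectivity.

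Suppose that $a'\sigma(g)=g\,a$ with $a,a'\in K$ and $g=\exp(\xi)\,h$, where $\xi\in\pl$, $h\in K$.
The $K$-components of the two sides are $a'\sigma(h)$ and $h\,a$.
Thus $a'=h\,a\,\sigma(h)^{-1}$, which proves injectivity.
\end{proof}

\begin{remark}
Every connected semisimple $\R$-group is isomorphic to some $\GG_q$.
Indeed, by Cartan's theorem its real structure has the form $\theta'\circ\sigma_c$,
where $\theta'$ is an involution commuting with a compact real structure $\sigma_c$; see \cite[Section 5.1.4]{OV}.
The automorphism group of $K$ is the semidirect product of the group of inner automorphisms
and the group of automorphisms preserving a suitable pinning.
So $\theta'$ is conjugation by an element of $K\htau$, for some $\tau$ as in Subsection \ref{ss:notation}.
By Theorem \ref{t:alcove}(i), we may take this element to be $\Eh(x)$ with $x\in\Delta$.
Since $\theta'$ is an involution, all roots take integer values at $2x$.
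Then all $2x_\beta$ are integers, and $x=x(q)$ for a Kac labeling $q$.
\end{remark}

\section{Main theorem}\label{s:main}

\begin{subsec}
Let $(\bar\omega^\vee_\beta)$ be the basis of $V$ dual to $\Sbar$.
For $p\in\Km(\Dt)$ and $\lambda=\sum_{\beta\in\Sbar}l_\beta\,\beta\in X_0$, put
\[\langle\lambda,p\rangle=\sum_{\beta\in\Sbar}l_\beta\,p_\beta=2\lambda(x(p)),\qquad
\nu_{p,q}=\sum_{\beta\in\Sbar}(p_\beta-q_\beta)\,\bar\omega^\vee_\beta=2\bigl(x(p)-x(q)\bigr).\]
Modulo $\Z$, the number $\langle\lambda,p\rangle$ depends on $\lambda$ only through its class $[\lambda]\in X_0/Q_0$. Define
\[\Km(\Dt,X_0,q)=\bigl\{p\in\Km(\Dt)\bigm|
\langle\lambda,p\rangle-\langle\lambda,q\rangle\in\Z\text{ for all }[\lambda]\in X_0/Q_0\bigr\}.\]
\end{subsec}

\begin{main-theorem}[Borovoi and Timashev \cite{BT}]\label{t:main}
The subset $\Km(\Dt,X_0,q)$ of $\Km(\Dt)$ is $F_0$-stable.
For each $p$ in this subset, $\nu_{p,q}$ is a cocharacter of $T_0$,
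and $\nu_{p,q}(-1)\in T_0$ is a cocycle of $\GG_q$ with square $1$.
The map $p\mapsto\nu_{p,q}(-1)$ induces a bijection
\[\Km(\Dt,X_0,q)/F_0\ \xrightarrow{\ \sim\ }\ \Ho(\R,\GG_q).\]
\end{main-theorem}

\begin{proof}
Let $\Delta_q=\{x\in\Delta\mid\Eh(x)\in\Sigma\}$.
By Theorem \ref{t:alcove} and Proposition \ref{p:polar}, this set is $\Omega$-stable,
and $x\mapsto\Eh(x)\,\hth^{-1}$ induces a bijection $\Delta_q/\Omega\to\Ho(\R,\GG_q)$.

Since $\Eh(x)^2=\E(2x)$, a point $x\in\Delta$ lies in $\Delta_q$ if and only if
the vector $\nu=2(x-x(q))$ lies in $X^\vee\cap V=X_0^\vee$.
In that case $2x_\beta=q_\beta+\beta(\nu)$ is an integer for all $\beta\in\St$, so $x=x(p)$ for a Kac labeling $p$.
For any Kac labeling $p$ and any $\lambda\in X_0$, we have
$\lambda(\nu_{p,q})=\langle\lambda,p\rangle-\langle\lambda,q\rangle$.
Hence $\nu_{p,q}\in X_0^\vee$ if and only if $p\in\Km(\Dt,X_0,q)$.

Thus $p\mapsto x(p)$ is a bijection $\Km(\Dt,X_0,q)\to\Delta_q$.
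By Subsection \ref{ss:action}, it matches the action of $F_0$ with that of $\Omega$.
The cocycle attached to $p$ is
\[\Eh(x(p))\,\hth^{-1}=\E\bigl(x(p)-x(q)\bigr)=\exp(\pi\ii\,\nu_{p,q})=\nu_{p,q}(-1).\qedhere\]
\end{proof}

\section{Example: groups isogenous to $\mathbf{SO}_{3,1}$}\label{s:example}

Let $\gl=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with $\tau$ exchanging the summands.
Then $\Sbar$ has one element $\beta$, which we use to identify $V$ with $\R$.
We have $\St=\{\beta,-\beta\}$, $\Delta=[0,\half]$, and $\Qt=\Z$.
There are two Kac labelings $q$ and $p$, with $x(q)=0$ and $x(p)=\half$, so $\nu_{p,q}=1$.
The three $\tau$-stable lattices $X^\vee$ give the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc|c}
\GG_q & X_0^\vee & \Xt & \Km(\Dt,X_0,q) & F_0 & \#\Ho(\R,\GG_q)\\ \hline
\mathrm{R}_{\CC/\R}\,\mathbf{SL}_2 & 2\Z & \Z & \{q\} & 0 & 1\\
\mathbf{SO}_{3,1} & \Z & \Z & \{q,p\} & 0 & 2\\
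\mathrm{R}_{\CC/\R}\,\mathbf{PGL}_2 & \Z & \half\Z & \{q,p\} & \Z/2\Z & 1
\end{array}
\]
In the last row the nontrivial element of $F_0$ acts by $x\mapsto\half-x$.
As expected, the two Weil restrictions have trivial cohomology.
The two classes in the middle row correspond to the quadratic forms of signatures $(3,1)$ and $(1,3)$.

\end{document}
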